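\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Isometry-invariant geodesics and harmonic one-forms]{Isometry-invariant geodesics\\ and harmonic one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Mazzucchelli: if the fundamental group of a closed Riemannian manifold is infinite, abelian and non-cyclic, then an isometry homotopic to the identity has infinitely many invariant geodesics. The iteration theory of Grove and Tanaka, on which the known proof rests, is replaced by the integration of a harmonic one-form. The same method also gives the infinite cyclic case, due to Macarini and Mazzucchelli.
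\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
Let $I$ be an isometry of a closed Riemannian manifold $(M,g)$. A unit speed geodesic $c:\R\to M$ is \textbf{$I$-invariant} if there is a number $L>0$, called a \textbf{shift} of $c$, such that $I(c(t))=c(t+L)$ for all $t\in\R$. Geodesics are counted by their images. This notion goes back to Grove \cite{Gro73,Gro74}, and for $I=\id$ it is the notion of closed geodesic. Bangert and Hingston \cite{BH84} found infinitely many closed geodesics on every closed manifold of dimension at least two with infinite abelian fundamental group. After treating certain product manifolds in \cite{Maz14}, Mazzucchelli obtained the following counterpart of their result \cite[Theorem~1.1]{Maz15}.

\begin{thm}[Mazzucchelli]\label{t:main}
Suppose that $(M,g)$ is closed and connected, and that $\pi_1(M)\cong\Z\oplus H$ with $H\neq0$ abelian. If an isometry $I$ of $(M,g)$ is homotopic to the identity, then there are infinitely many $I$-invariant geodesics.
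\end{thm}

The difficulty is that one closed invariant geodesic has infinitely many shifts, and so yields critical points of the energy in infinitely many homotopy classes. In \cite{Maz15} this is overcome by showing that high iterates are not mountain passes. That argument needs the theory of Grove and Tanaka \cite{GT78,Tan82} on the index and nullity of iterates, the generalized Morse lemma of Gromoll and Meyer \cite{GM69}, and a normal form for optimal minimax loops. The later work of Macarini and Mazzucchelli \cite{MM17}, which settles the case $\pi_1(M)\cong\Z$, is also built on the Grove--Tanaka theory.

The purpose of this paper is to prove Theorem~\ref{t:main} without any local analysis of critical points. We use only the existence and uniqueness of harmonic representatives, the first variation formula, and the gradient flow of a function on a finite-dimensional manifold. All ranks of $\pi_1(M)$ are treated at once.

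\subsection{The method and its sources}
A harmonic one-form $\omega\neq0$ is preserved by $I$. Its integral over one shift $L$ of an invariant geodesic is therefore $L$ times a number that depends on the geodesic alone. If there are only finitely many invariant geodesics, there are only finitely many such numbers. In a homotopy class on which $\omega$ has large integral, this produces a gap above the minimal length, and the gap is \emph{proportional} to that length. Below the gap, everything deforms into a union of circles. On the other hand, the initial point of a long curve can be carried around a given loop of $M$ at a \emph{bounded} cost in length. It follows that any two elements of $\pi_1(M)$ generate a cyclic group.

Several of these ideas have earlier sources. The comparison of minimal curves with slightly longer families in a high homotopy class comes from Bangert and Hingston \cite{BH84}. The family in Lemma~\ref{l:loop} is a version of Bangert's homotopy \cite{Ban80}, which is also used in \cite{Maz15}, and the idea of letting the initial point trace a prescribed loop is taken from \cite{Maz15}. Broken geodesics are used as in \cite[\S16]{Mil63}. Averages of closed one-forms along geodesics belong to Aubry--Mather theory \cite{Ban90,Mat91}, and Contreras and Mazzucchelli \cite{CM24} combined that theory with the minimax scheme of \cite{BH84} to construct homoclinics. The step that appears to be new is Lemma~\ref{l:gap}. It takes the place of the divisibility argument of \cite{BH84}, for which no analogue was available in the presence of an isometry.

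\subsection{Organization of the paper}
Section~\ref{s:preliminaries} establishes the gap and the deformation into circles. Theorem~\ref{t:main} is proved in Section~\ref{s:noncyclic}. Section~\ref{s:cyclic} is a supplement, not needed for Theorem~\ref{t:main}, in which we recover the result of \cite{MM17} for $\pi_1(M)\cong\Z$.

\section{Preliminaries}\label{s:preliminaries}

Throughout the paper, $(M,g)$ is closed and connected, $H^1(M;\R)\neq0$, and $I$ is an isometry homotopic to the identity. We fix a harmonic one-form $\omega\neq0$. It is closed and not exact. The form $I^*\omega$ is harmonic and cohomologous to $\omega$, so
\[
I^*\omega=\omega.
\]

\subsection{The space of invariant curves}\label{s:paths}
Let $\Lambda$ be the space of continuous curves $\gamma:[0,1]\to M$ with $\gamma(1)=I(\gamma(0))$, endowed with the uniform topology. We write $\Lambda_T$ for the subspace of $T$-Lipschitz curves, and we set $\ev(\gamma)=\gamma(0)$. The \textbf{flux} of a continuous curve $\gamma$ in $M$ is
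\[
\Phi(\gamma)=\int_\gamma\omega,
\]
computed with local primitives of $\omega$. The flux is constant on each path component of $\Lambda$. Indeed, if the initial point traces a curve $\beta$ during a homotopy in $\Lambda$, then the final point traces $I\circ\beta$, and the flux changes by $\Phi(I\circ\beta)-\Phi(\beta)=0$.

By a \textbf{path} we mean a $1$-Lipschitz curve $a:[0,|a|]\to M$, where $|a|\geq0$ is its \textbf{duration}. We write $\bar a$ for the reversed path, $Ia$ for $I\circ a$, and $ab$ for $a$ followed by $b$, so that $|ab|=|a|+|b|$. After linear reparametrization on $[0,1]$, a path of duration at most $T$ from a point to its image under $I$ is an element of $\Lambda_T$. A family of paths is \textbf{continuous} if the durations and the reparametrized curves vary continuously. Concatenation preserves continuity.

Two paths that are homotopic with fixed endpoints are joined by a continuous family of paths with these endpoints. To see this, use broken geodesics to join their reparametrizations through $R$-Lipschitz curves, for some $R$ larger than both durations. Run each of these curves in time $R$, and at the two ends of the homotopy let the duration vary linearly from $R$ to its original value.

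\subsection{Shifts of invariant geodesics}
Let $\mu_*$ be the supremum of $\Phi(a)/|a|$ over all closed paths $a$ of positive duration. Since $\omega$ is bounded and not exact, $0<\mu_*<\infty$.

If $c$ is an invariant geodesic with shift $L$, the function $t\mapsto\omega(\dot c(t))$ is $L$-periodic, because $I^*\omega=\omega$. Hence the limit
\[
\mu(c)=\lim_{t\to\infty}\frac1t\,\Phi(c|_{[0,t]})
\]
exists and is unchanged by time translation, and for \emph{every} shift $L$ of $c$ we have
\begin{equation}\label{e:flux}
\Phi(c|_{[t,t+L]})=\mu(c)\,L,\qquad\forall t\in\R.
\end{equation}
If $c$ is closed, taking the limit along multiples of its period shows that $\mu(c)\leq\mu_*$.

Two geodesics with the same image differ by a change of parameter $t\mapsto\pm t+t_0$, since otherwise they would meet only at non-zero angles, and thus in a countable set. So if the invariant geodesics have finitely many images, they are finite in number up to time translation.

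\begin{lem}\label{l:gap}
Assume that there are only finitely many $I$-invariant geodesics. Then there exist $\nu\in(0,\mu_*)$ and $\phi_0>0$ with the following property. If $c$ is an invariant geodesic with shift $L$, and $\phi:=\Phi(c|_{[0,L]})>\max\{\phi_0,\nu L\}$, then $c$ is closed and $L=\phi/\mu_*$.
\end{lem}

\begin{proof}
Choose $\nu$ so that none of the finitely many numbers $\mu(c)$ lies in $(\nu,\mu_*)$. A non-closed invariant geodesic has only one shift $L$, as the difference of two shifts is a period. Choose $\phi_0$ larger than the finitely many numbers $\mu(c)L$ arising from non-closed $c$. By \eqref{e:flux}, the inequality $\phi>\phi_0$ forces $c$ to be closed, so $\mu(c)\leq\mu_*$, while $\phi>\nu L$ gives $\mu(c)>\nu$. Thus $\mu(c)=\mu_*$, and $L=\phi/\mu_*$.
\end{proof}

\subsection{The energy of broken geodesics}
Lemma~\ref{l:gap} leaves room for only one critical value of the energy below the gap. This has the following consequence.

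\begin{lem}\label{l:circle}
Assume that there are only finitely many $I$-invariant geodesics, and let $\nu,\phi_0$ be as in Lemma~\ref{l:gap}. Let $S$ be a path-connected space, and let $\Theta:S\to\Lambda_T$ be a continuous map whose constant flux $\phi$ satisfies $\phi>\max\{\phi_0,\nu T\}$. Then $\Theta$ is homotopic in $\Lambda$ to a composition
\[
S\xrightarrow{\ f\ }S^1\xrightarrow{\ \kappa\ }\Lambda,
\]
where $\ev\circ\kappa$ is a closed geodesic of positive flux.
\end{lem}

\begin{proof}
Let $\rho$ be the injectivity radius of $(M,g)$, and fix an integer $n\geq2$ with $T/\sqrt n<\rho$. We extend each $x=(x_0,\dots,x_{n-1})\in M^n$ to a sequence with $x_{i+n}=I(x_i)$ for all $i\in\Z$, and define
\[
E(x)=n\sum_{i=0}^{n-1}\dist(x_i,x_{i+1})^2.
\]
This function is smooth on the open set $P\subset M^n$ where $\dist(x_i,x_{i+1})<\rho$ for all $i$. We regard $x\in P$ as the broken geodesic in $\Lambda$ that passes through $x_i$ at time $i/n$. The compact set $\{E\leq T^2\}$ lies in $P$, and $\Phi$ is locally constant on $P$. Therefore
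\[
N=\{x\in P\ |\ E(x)\leq T^2,\ \Phi(x)=\phi\}
\]
is compact, and the flow of $-\nabla E$ maps $N$ into itself for all positive times.

Replace each curve $\Theta(s)$ by the broken geodesic with vertices $\Theta(s)(i/n)$. The new curve has $E\leq T^2$ and the same endpoints, and at all times it is within distance $T/n<\rho$ of the old one. Interpolation along shortest geodesics gives a homotopy in $\Lambda$, so we may assume that $\Theta(S)\subset N$.

Let $K$ be the set of critical points of $E$ in $N$. By the first variation formula, $x$ is critical if and only if $\exp_{x_i}^{-1}(x_{i-1})+\exp_{x_i}^{-1}(x_{i+1})=0$ for all $i$. A point $x\in K$ is not a constant curve, since $\phi>0$. Hence $x_i=c(iL/n)$ for an invariant geodesic $c$ with shift $L=\sqrt{E(x)}\leq T$. By Lemma~\ref{l:gap}, $c$ is closed and $L=\phi/\mu_*$. Thus $E$ is constant on $K$. As a minimum point of $E|_N$ must be fixed by the flow, $K$ is exactly the set of minimum points of $E|_N$.

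By \eqref{e:flux}, together with $x$ the set $K$ contains the whole closed curve
\[
\kappa_c(t)=\big(c(t),c(t+L/n),\dots,c(t+(n-1)L/n)\big).
\]
Since $\kappa_c(t)$ determines $\dot c(t)$, these curves are smoothly embedded circles, and any two of them are equal or disjoint. They are finite in number, so $K$ has a tubular neighborhood $U\subset P$. By compactness, $U$ contains $N\cap\{E\leq\min_NE+\epsilon\}$ for some $\epsilon>0$, and $\|\nabla E\|$ has a positive lower bound on the rest of $N$. The flow therefore carries $N$ into $U$ in finite time. Following it by the deformation retraction of $U$ onto $K$, we deform $\Theta$ into $K$, and hence into a single circle $\kappa=\kappa_c$. Finally, $\ev\circ\kappa=c$ has positive flux because $\mu(c)=\phi/L>0$.
\end{proof}

\section{Multiplicity results}

We argue by contradiction. For the rest of the paper we assume that there are only finitely many $I$-invariant geodesics, and we take $\nu$ and $\phi_0$ from Lemma~\ref{l:gap}. Since $\nu<\mu_*$, there is a closed path $a$ with $\Phi(a)>\nu|a|$. Let $p=a(0)$. Choose a smooth homotopy $I_t$ from $I_0=\id$ to $I_1=I$, and let $b$ be the curve $t\mapsto I_t(p)$, slowed down so that it is a path. For every constant $C$ we have
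\begin{equation}\label{e:large}
\Phi(a^mb)=m\Phi(a)+\Phi(b)>\max\{\phi_0,\ \nu(m|a|+C)\}
\quad\text{for all large }m.
\end{equation}
So Lemma~\ref{l:circle} applies, for large $m$, to every path-connected family in $\Lambda_{m|a|+C}$ that contains $a^mb$.

\subsection{Non-cyclic fundamental groups}\label{s:noncyclic}
We obtain such families by commuting a loop through the word $a^mb$, one letter at a time.

\begin{lem}\label{l:loop}
Assume that $\pi_1(M)$ is abelian, and let $\sigma$ be a closed path based at $p$. There is a constant $C$ such that, for every $m\geq1$, the space $\Lambda_{m|a|+C}$ contains a loop $\Theta$ based at $a^mb$ with $[\ev\circ\Theta]=[\sigma]$ in $\pi_1(M,p)$.
\end{lem}

\begin{proof}
By Section~\ref{s:paths}, there are continuous families of paths with fixed endpoints, parametrized by $s\in[0,1]$,
\[
A_s\ \text{ from }a\sigma\text{ to }\sigma a,\qquad
B_s\ \text{ from }b\,(I\sigma)\text{ to }\sigma b,\qquad
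D_s\ \text{ from }\bar\sigma\sigma\text{ to the point }p.
\]
The first exists because $\pi_1(M)$ is abelian, and the second because of the homotopy $I_t\circ\sigma$. Put $\sigma_s=\sigma|_{[0,s|\sigma|]}$. Starting at $a^mb$, let $\Theta$ run through the following families in turn:
\begin{align*}
&\overline{\sigma_s}\,a^m\,b\,(I\sigma_s), &&\text{ending at }\ \bar\sigma\,a^m\,b\,(I\sigma);\\
&\bar\sigma\,a^m\,B_s, &&\text{ending at }\ \bar\sigma\,a^m\,\sigma\,b;\\
&\bar\sigma\,a^{m-j}A_s\,a^{j-1}\,b\quad\text{for }j=1,\dots,m, &&\text{ending at }\ \bar\sigma\,\sigma\,a^m\,b;\\
&D_s\,a^m\,b, &&\text{ending at }\ a^m\,b.
\end{align*}
Each of these paths joins a point to its image under $I$, and has duration at most $m|a|+C$, where $C=2|\sigma|+|b|+\max_s(|A_s|+|B_s|+|D_s|)$. The initial point traces $\sigma$ during the first family, and stays at $p$ afterwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
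Since $\pi_1(M,p)\cong\Z\oplus H$, we have $H^1(M;\R)\neq0$, and the preceding discussion applies. Let $\sigma_1$ and $\sigma_2$ be closed paths representing a generator of $\Z$ and a non-zero element of $H$. The subgroup $G$ generated by their classes is not cyclic. Lemma~\ref{l:loop} gives a constant $C$ and, for each $m$, a map
\[
\Theta:S^1\vee S^1\to\Lambda_{m|a|+C}
\]
through $a^mb$ such that $(\ev\circ\Theta)_*\,\pi_1(S^1\vee S^1)=G$. For large $m$, inequality \eqref{e:large} and Lemma~\ref{l:circle} show that $\ev\circ\Theta$ is homotopic to a map that factors through a circle. Hence $G$ is cyclic, a contradiction.
\end{proof}

\begin{rem}
The conclusion of Theorem~\ref{t:main} holds for every isometry that acts trivially on $H_1(M;\Z)$. This hypothesis suffices for $I^*\omega=\omega$. Moreover, if $b$ is any path from $p$ to $I(p)$, the loops $b\,(I\sigma)\,\bar b$ and $\sigma$ are homologous, and hence homotopic because $\pi_1(M)$ is abelian. The homotopy $I_t$ was used for nothing else.
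\end{rem}

\subsection{Infinite cyclic fundamental groups}\label{s:cyclic}
When $\pi_1(M)\cong\Z$, we apply Lemma~\ref{l:circle} to a sphere in place of a figure eight. The choice of the sphere is that of Bangert and Hingston \cite[Lemmas~1 and~2]{BH84}, and we include the argument.

\begin{thm}[Macarini--Mazzucchelli \cite{MM17}]
The conclusion of Theorem~\ref{t:main} also holds if $\pi_1(M)\cong\Z$ and $\dim M\geq2$.
\end{thm}

\begin{proof}
Since $H_{\dim M}(M;\Z/2)\neq0$, the manifold is not homotopy equivalent to a circle. So there is a least $q\geq2$ with $V:=\pi_q(M,p)\neq0$. By the Hurewicz theorem, $V$ is the $q$-th homology group of the universal cover, and thus a finitely generated module over the Noetherian ring $\Z[\pi_1(M,p)]\cong\Z[t,t^{-1}]$. It therefore has a simple quotient. This quotient is a field that is finitely generated as a ring, so it is finite, and $[a]^k$ acts trivially on it for some $k\geq1$. If $\xi\in V$ has non-zero image in the quotient, then
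\begin{equation}\label{e:xi}
\xi\notin(1-[a]^m)V\qquad\text{for every multiple $m$ of $k$.}
\end{equation}

Represent $\xi$ by a continuous family $\beta_s$, $s\in S^{q-1}$, of closed paths based at $p$, all of the same duration and one of them constant. For a large multiple $m$ of $k$, set $\Theta(s)=\beta_s\,a^mb$. By \eqref{e:large} and Lemma~\ref{l:circle}, $\Theta$ is homotopic to a composition $\kappa\circ f$ with $f:S^{q-1}\to S^1$. The map $f$ is null-homotopic. This is automatic if $q>2$. If $q=2$, its degree vanishes because $\ev\circ\Theta$ is constant while $\ev\circ\kappa$ has positive flux.

Thus $\Theta$ extends to the disk $D^q$, and the extension is a map $D^q\times[0,1]\to M$. Its bottom face is a map $\eta:(D^q,S^{q-1})\to(M,p)$, its top face is $I\circ\eta$, and its side is the family $\beta_s\,a^mb$. The homotopy $I_t\circ\eta$ shows that transport along $b$ identifies $[I\circ\eta]$ with $[\eta]$. The boundary of the cylinder therefore gives the relation $\pm\xi=[\eta]-[a]^m[\eta]$ in $V$, which contradicts \eqref{e:xi}.
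\end{proof}

\end{document}
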